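\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{note}{Remark}
\newtheorem{ex}{Example}

\title{Many-Channel Analysis of Delay-Limited Scheduling with Bursty Traffic and Time-Correlated Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the best exponent, in the number of users, of the probability that some packet in a multi-channel downlink has waited longer than a fixed delay bound. The links may have an arbitrary stationary law whose correlations vanish at long lags. For ON/OFF links we give an explicit formula, valid for every delay bound, together with a policy that attains it. This settles the problem of delay-optimal scheduling over time-correlated channels posed by Qian, Ji, Srinivasan and Shroff. The answer differs from the one reported for Markov links: serving the oldest packets first can be strictly suboptimal, and the published upper bound can be exceeded. A scheduler that watches the channel history can empty the queues of users who are drifting toward an outage, so an outage that follows a traffic burst must start without warning. For renewal links this can multiply the exponent by an arbitrarily large factor. For multi-rate links and Markov traffic, under a load condition, we show that the optimal exponent is determined by a deterministic game.
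\end{abstract}

\section{Introduction}
We study how rarely a large downlink can be made to miss a deadline when its traffic is bursty and its links fade with memory. The setting is as follows:
\begin{itemize}
\item A base station keeps one queue for each of $n$ users. In every slot, each queue receives a random, bounded number of packets.
\item The band is divided into $m$ channels, also called servers, with $m$ proportional to $n$. In a slot, a server works for one user, and a user may hold several servers.
\item Different user--server links are independent. Each link is correlated in time.
\item The scheduler sees the present and past link states.
\item A violation occurs when any packet has waited more than $b$ slots. The bound $b$ stays fixed as $n$ grows.
\end{itemize}

Two kinds of rare events have probability exponentially small in $n$: a burst of arrivals across the population, and the loss of all the links of one user. They can share the delay bound, with a burst holding a packet for $x$ slots and an outage holding it for the remaining $b-x$. Our goal is to find the most likely combination that no scheduler can prevent.

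\subsection{Prior Work and Our Contribution}
One line of work in this regime concerns the longest queue. Bodas, Shakkottai, Ying and Srikant found exponent-optimal policies for memoryless ON/OFF links \cite{B09} and policies with a positive exponent for multi-rate links \cite{B11}; see also \cite{BJ}. As noted in \cite{J15}, the optimality results in this line require that a user's arrivals in one slot fit on one channel.

A second line concerns the largest delay. Sharma and Lin \cite{SL} combined the many-sources analysis of a queue \cite{CW} with the probability of disconnecting a user. Ji, Gupta, Lin and Shroff \cite{J14} then found the exact exponent for memoryless ON/OFF links and showed that oldest-packets-first (OPF) policies attain it.

Qian, Ji, Srinivasan and Shroff \cite{Q16} posed the corresponding problem for time-correlated links. For alternating renewal links they gave an exponent achieved by OPF and stated an upper bound for all policies. The two agree when OFF periods are geometric and the links are non-negatively correlated. The other cases were left open.

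We solve this problem for all stationary links whose correlations vanish at long lags. The solution also shows that the upper bound of \cite[Theorem~1]{Q16} fails for channel-aware policies, even on a positively correlated two-state Markov link. The proof of that bound treats the user who is left with an old packet as a fixed user. In fact the scheduler chooses this user, and can base the choice on the channel history. We also treat multi-rate links with arrivals that exceed the channel rate. To our knowledge, the optimal delay exponent was unknown in that case even for memoryless links.

Several of our tools come from these papers. Estimates based on Hall's theorem at this scale appear in \cite{B09,SL}. The split of the delay between a burst and an outage, and the use of a bounded reserve of servers, are from \cite{SL}. The separate treatment of bursts that exactly fill the capacity is from \cite{J14}. The link between exponential criteria and deterministic games is classical; see \cite{DLR} for a many-agent version.

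\subsection{Overview of the Results}
An outage of $c$ slots has two exponents. The \emph{annealed} exponent $a_c$ averages its probability over the channel history. The \emph{quenched} exponent $q_c\ge a_c$ applies when the history is typical. The names are borrowed from the theory of random media.

With overwhelming probability, only a bounded number of users have an atypical history, and serving them first costs a bounded number of servers. As a result, an outage that covers the whole life of a packet has exponent $a_{b+1}$, while an outage that follows a burst has exponent $q_{b-x}$. When a burst fills the capacity exactly, no server can be spared. The scheduler must then choose between an old packet of a typical user and a young packet of an atypical one. This choice produces a third exponent, of Chernoff type.

\subsection{Outline of the Paper}
Section~\ref{s:model} gives the model, and Section~\ref{s:out} the estimates on link outages. The main results are Theorems~\ref{t:1} and~\ref{t:2} in Section~\ref{s:main}. Section~\ref{s:app} applies them to Markov and renewal links, and Section~\ref{s:sum} concludes. The proofs are in the appendices.

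\subsection{Notations}
Logarithms are natural, $[x]^+=\max(x,0)$, and $\inf\emptyset=\infty$. Relative entropy is written $D(\cdot\|\cdot)$. Intervals of slots contain integers only. Estimates are meant for all large $n$, and the terms $O(1)$ and $o(n)$ are uniform in the slot index.

\section{System Model}\label{s:model}
There are $n$ users and $m=m_n$ servers, with $m/n\to\alpha\in(0,\infty)$.

\subsection{Channel Model}
In slot $t$, server $j$ can carry $X_{ij}(t)\in\{0,\dots,K\}$ packets of user $i$. The processes $X_{ij}$ are independent copies of a stationary process $(X(t),t\in\mathbb Z)$. We assume that $p_K:=\Pr(X(0)=K)>0$ and that
\begin{equation}\label{mix}
\lim_{t\to\infty}\Pr(X(0)>0,X(t)>0)=\Pr(X(0)>0)^2 .
\end{equation}
This covers ergodic aperiodic Markov links and the aperiodic renewal links of \cite{Q16}. Let $\F_t$ be generated by all link states up to slot $t$.

\begin{defn}
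Let $Z_0=1$ and, for $c\ge1$,
\[
Z_c=\Pr\bigl(X(1)=\dots=X(c)=0\mid X(t),\,t\le0\bigr).
\]
The \emph{outage exponents}, with values in $[0,\infty]$, are
\begin{align}
a_c&=-\log\E Z_c,\qquad q_c=-\E\log Z_c,\nonumber\\
g_c&=\sup_{0<\sigma<1}\bigl\{(1-\sigma)q_c-\log\E Z_{c+1}^\sigma\bigr\}.\label{exps}
\end{align}
\end{defn}

We write $Z_{c,ij}(t)$ for the same conditional probability on link $(i,j)$ at time $t$. It is nonincreasing in $c$.

\subsection{Packet-Arrival Process}
User $i$ receives $A_i(t)\in\{0,\dots,L\}$ packets at the start of slot $t\ge1$. The processes $A_i$ are independent copies of a stationary ergodic process $A$, and are independent of the links. We assume
\begin{equation}\label{load}
0<\lambda:=\E\lceil A(1)/K\rceil<\alpha .
\end{equation}
For $K=1$ this is the stability condition. Put $S_t=\sum_{v=1}^t\lceil A(v)/K\rceil$ and
\[
\Lambda_t^*(y)=\sup_{\theta\ge0}\{\theta y-\log\E e^{\theta S_t}\}.
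\]
If $\Lambda_t^*(y)<\infty$, the Chernoff bound shows that a sum of $n$ independent copies of $S_t$ exceeds $ny+o(n)$ with probability at most $e^{-n\Lambda_t^*(y)+o(n)}$. By Cram\'er's theorem \cite{DZ}, equality holds when $y$ is below the largest value of $S_t$.

\subsection{Performance Measure and System Objective}
The queues start empty, are served first-in first-out (FIFO), and never discard packets. The allocation in slot $t$ may depend on $\F_t$, on the arrivals up to $t$, and on independent randomness. Let $W(t)$ be the age of the oldest packet at the start of slot $t$, where a new packet has age zero. Define
\[
P_n=\limsup_{T\to\infty}\frac1T\sum_{t=1}^T\Pr(W(t)>b).
\]
This is the steady-state violation probability whenever the system converges to a steady state. The \emph{optimal delay exponent} $I^*(b)$ is the supremum, over sequences of policies, of $\liminf_n-\frac1n\log P_n$. Our converses bound the $\limsup$ as well.

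A packet that arrived in slot $u-b+c$ has \emph{slack} $c$ in slot $u$. It is \emph{live} while its slack is nonnegative. It \emph{expires} if it is still unserved at the end of the slot in which its slack is zero. Thus $W(t)>b$ exactly when an expired packet is present.

\begin{note}
Our policies sometimes serve a queue out of order. This is only for convenience. With the same allocation of servers, a FIFO queue is never longer and retains the most recent packets, so its value of $W(t)$ is no larger.
\end{note}

\section{Asymptotic Analysis of Link Outages}\label{s:out}
Fix $\delta>0$. Put $\xi_c=\min\{1/\delta,-\log Z_c\}$, and define $\xi_{c,ij}(t)$ likewise. The \emph{safety index} of user $i$ and its threshold are
\[
\phi_{i,c}(t)=\frac1m\sum_{j=1}^m\xi_{c,ij}(t),\qquad
\kappa_c=[\E\xi_c-\delta]^+ .
\]
Both are nondecreasing in $c$. Define $\tilde a_c$ and $\tilde g_c$ as in (\ref{exps}), with $e^{-\xi_c}$ in place of $Z_c$ and $\kappa_c$ in place of $q_c$. By monotone convergence,
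\begin{equation}\label{conv}
\tilde a_c\uparrow a_c,\quad\kappa_c\uparrow q_c,\quad\tilde g_c\uparrow g_c
\quad\text{as }\delta\downarrow0 .
\end{equation}
Let $\bar d=L(b+1)+1$, and let $H$ be the binary entropy. Fix $\epsilon\in(0,p_K/4)$ so small that $\epsilon'=(b+1)\epsilon$ satisfies $\epsilon'\le1/2$ and $H(\epsilon')+\epsilon'/\delta\le\delta$.

\begin{defn}
In a given slot, a user or a server is \emph{blocked} if less than a fraction $\epsilon$ of its links have positive rate. User $i$ is \emph{suspect} if fewer than $\epsilon m$ of its links have rate $K$, or if $\phi_{i,c}<\kappa_c$ for some $c\le b$. Given an integer $M$, the slot is \emph{regular} if
\begin{itemize}
\item at most $M$ users are suspect, and
\item every set of more than $\epsilon m/\bar d$ users has a link of rate $K$ to every set of $M$ servers.
\end{itemize}
\end{defn}

Blocked users are suspect. The next two lemmas are the basis of our policies.

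\begin{lem}\label{l:up}
(a) For $0\le c\le b+1$,
\[
\Pr(i\text{ is blocked throughout }(t,t+c]\mid\F_t)\le e^{-m(\phi_{i,c}(t)-\delta)} .
\]
The unconditional probability is at most $e^{-m(\tilde a_c-\delta)}$. A given server is blocked with probability at most $e^{-n(\tilde a_1-\delta)}$.

(b) $\E\min\{e^{-m\kappa_c},e^{-m\phi_{i,c+1}(t)}\}\le e^{-m\tilde g_c}$.

(c) For every $R<\infty$ there is an $M$ such that a given slot is regular with probability at least $1-e^{-nR}$.

(d) Let $R<\infty$ and $\eta>0$, and let $N$ be a sufficiently large constant. In a given window of $N$ slots, with probability at least $1-e^{-nR}$, every user is blocked in fewer than $\eta N$ slots and $\sum_{i,t}\lceil A_i(t)/K\rceil\le(\lambda+\eta)nN$.
\end{lem}

\begin{lem}\label{l:hall}
In a regular slot, let user $i$ demand $d_i\le\bar d$ servers, with $d_i=0$ for blocked users. All demands can be met, using links of positive rate for suspect users and links of rate $K$ for the others, in either of the following cases:

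(a) $\sum_id_i\le m-M$.

(b) $K=1$, $m=n$, $\sum_id_i\le n$, no server is blocked, and fewer than $\epsilon n-M$ users have $d_i=0$.
\end{lem}

For the converses, let $\Pi_{i,c}(t)=\prod_jZ_{c,ij}(t)$. This is the conditional probability that user $i$ has no link in $(t,t+c]$.

\begin{lem}\label{l:low}
Fix a set of boundedly many slots. Let $G$ be the event that $\Pi_{i,c}(t)\ge e^{-m(q_c+\delta)}$ for all $i$, all $c\le b$ and all $t$ in this set. Then:

(a) $\Pr(G)=e^{-o(n)}$.

(b) If $a_1<\infty$, then $\Pr(G,\ X_{i1}(u)=0\ \forall i)\ge e^{-na_1-o(n)}$.

(c) If $m=n$ and $g_c<\infty$, then
\[
\E\min\Bigl\{\min_i\Pi_{i,c}(u),\ \Pi_{1,c+1}(u)\Bigr\}\ge e^{-n(g_c+\delta)-o(n)} .
\]
\end{lem}

The last lemma passes from single expiries to the long run.

\begin{lem}\label{l:ss}
Divide time into blocks of $N$ slots. Call a block \emph{bad} if a packet expires in it, or if it starts with an expired packet and serves no expired packet. If every block is bad with probability at most $\beta$, then $P_n\le(1+LnN)\beta$.
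\end{lem}

The four lemmas are proved in Appendix~\ref{a:lem}.

\section{Main Result: Optimal Delay Exponent}\label{s:main}
\subsection{ON/OFF Links}
We first take the model of \cite{J14,Q16}, in which $K=1$, $m=n$, and $\Pr(S_t=Lt)>0$ for every $t$. For an integer $x\ge0$, define
\[
B_x=\inf_{t\ge1:\,Lt>t+x}\Lambda_t^*(t+x),\quad
B_x^{=}=\inf_{t\ge1:\,Lt=t+x}\Lambda_t^*(t+x).
\]
Here $B_x$ is the exponent of a burst that cannot be cleared within $x$ slots of its end. The exponent $B_x^{=}$ belongs to a maximal burst that can be cleared only if no server is wasted.

\begin{thm}\label{t:1}
In this model, for every $b\ge0$,
\begin{align}
I^*(b)=\min\Bigl\{&a_{b+1},\ \min_{0\le x\le b}\,(B_x+q_{b-x}),\nonumber\\
&\min_{0\le x\le b}\,(B_x^{=}+a_1+q_{b-x}),\nonumber\\
&\min_{1\le x\le b}\,(B_x^{=}+g_{b-x})\Bigr\}.\label{main}
\end{align}
The following policy attains $I^*(b)$ when $\delta$ tends to zero sufficiently slowly with $n$.
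\end{thm}

\emph{Early-warning policy.} Call a slot \emph{saturated} if at least $Ln-\sqrt n$ packets arrive in it. Let $r(v)$ be the length of the longest run of saturated slots inside $[v-2b,v]$, and put $\bar c(v)=[b-(L-1)r(v)]^+$. In slot $v$:
\begin{enumerate}
\item List the live packets of the unblocked users. Order them by arrival slot, then by position within the user's batch, then by user number. We call this the \emph{standard order}.
\item \emph{Promote} a listed packet of user $i$ with slack $c$ to the front of the list if $\phi_{i,c}(v)<\kappa_{\min\{c,\bar c(v)\}}$.
\item Serve the longest initial segment of the list that can be matched to servers.
\item Also serve the oldest expired packet, with ties broken in the standard order, if it can be matched together with that segment.
\end{enumerate}

\begin{IEEEproof}See Appendix~\ref{a:1}.\end{IEEEproof}

The four terms of (\ref{main}) correspond to four causes of a violation. In the first, a user has no link during the whole life of a packet. In the second, a burst leaves a packet behind, and its user then loses all links without warning. In the third, a burst exactly fills the capacity, one server fails, and the same sudden outage follows. In the fourth, such a burst is followed by a new packet at a user with an unfavorable history, and either that packet or an older one must be left at risk.

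\subsection{Multi-Rate Links}
When $K>1$, a server that carries fewer than $K$ packets wastes capacity. The scheduler must then decide which partly filled batches to send and which to keep. We describe this decision by a game.

Let $A$ be an irreducible Markov chain with kernel $Q$ and stationary law $\pi$. A user's \emph{state} is $\omega=(y,\ell)$, where $y=(y_0,\dots,y_b)$ counts its live packets by slack and $\ell$ is the size of its latest arrival. The state space $\Omega$ is finite. The game is played on probability laws on $\Omega$, with two alternating moves.

\emph{Service.} A kernel replaces $y$ by some $z\le y$, which uses $\lceil\sum_c(y_c-z_c)/K\rceil$ servers. Let $\mathcal R(\nu)$ be the set of laws obtainable from $\nu$ with mean server use at most $\alpha$.

\emph{Arrival.} A kernel $\rho(\ell'|\omega)$ moves $\omega$ to $((y_1,\dots,y_b,\ell'),\ell')$. It turns a law $\mu$ into a law $\mu\rho$, at the cost
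\[
D(\rho\|Q|\mu)=\sum_{\omega=(y,\ell)}\mu(\omega)D\bigl(\rho(\cdot|\omega)\|Q(\cdot|\ell)\bigr).
\]

Let $c(\mu)$ be the least $c$ such that $y_c>0$ somewhere on the support of $\mu$. Put $h(\mu)=\alpha q_{c(\mu)}$, with $h(\mu)=\infty$ if there is no such $c$. Starting from $V_0=h$, define
\begin{align*}
U_k(\nu)&=\sup_{\mu\in\mathcal R(\nu)}V_k(\mu),\\
V_{k+1}(\mu)&=\min\Bigl\{h(\mu),\ \inf_\rho\,[D(\rho\|Q|\mu)+U_k(\mu\rho)]\Bigr\},\\
J_k(\alpha)&=\inf_{\rho_0}\,[D(\rho_0\|\pi)+U_k(\nu_{\rho_0})].
\end{align*}
Here $\nu_{\rho_0}$ is the law of $((0,\dots,0,\ell),\ell)$ when $\ell$ has law $\rho_0$. By induction, $J_k(\alpha)$ is nonincreasing in $k$ and nondecreasing in $\alpha$. Let $J(\alpha)=\lim_kJ_k(\alpha)$.

\begin{thm}\label{t:2}
For every $K\ge1$ and $b\ge0$,
\[
\min\{\alpha a_{b+1},J(\alpha-)\}\le I^*(b)\le\min\{\alpha a_{b+1},J(\alpha)\}.
\]
In particular, the two sides agree for all but countably many $\alpha>\lambda$. If $m-\alpha n\to\infty$, however slowly, then for every $\alpha>\lambda$,
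\begin{equation}\label{main2}
I^*(b)=\min\{\alpha a_{b+1},J(\alpha)\}.
\end{equation}
When the right side of (\ref{main2}) is finite, $J$ can be replaced in it by $J_k$ for some finite $k$.
\end{thm}

The game can be bypassed when batches are never partly filled.

\begin{prop}\label{p:exp}
Let $A$ be stationary and ergodic, and let $m-\alpha n\to\infty$. Put $B_x(\alpha)=\inf_{t\ge1}\lim_{y\downarrow\alpha(t+x)}\Lambda_t^*(y)$. Then
\[
I^*(b)\ge\min\Bigl\{\alpha a_{b+1},\ \min_{0\le x\le b}\,[B_x(\alpha)+\alpha q_{b-x}]\Bigr\},
\]
with equality if $A(t)$ is always a multiple of $K$.
\end{prop}

Both results are proved in Appendix~\ref{a:2}.

\section{Applications of the Result}\label{s:app}
We return to the model of Theorem~\ref{t:1}. Call a policy \emph{plain OPF} if it serves only among the $n$ oldest packets, with ties in age broken by a fixed rule. In Appendix~\ref{a:1} we show that the exponent of such a policy is at most
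\begin{equation}\label{opf}
\min_{0\le x\le b}\,(B_x+a_{b-x}).
\end{equation}

\subsection{Two-State Markov Links}
Let the link have positive transition probabilities $p_{kl}$ and stationary law $(\pi_0,\pi_1)$. For $c\ge1$ we have $Z_c=p_{X(0),0}\,p_{00}^{c-1}$. Hence
\begin{align*}
a_c&=-\log\pi_0-(c-1)\log p_{00},\\
q_c&=a_c+\log\pi_0-\pi_0\log p_{00}-\pi_1\log p_{10}.
\end{align*}
By Jensen's inequality, $q_c>a_c$ unless the link is memoryless. For memoryless links, $a_c=q_c=ca_1$ and $g_c=(c+1)a_1$, and (\ref{main}) reduces to the formula of \cite{J14}. For Markov links the safety index depends only on how many of the user's links are currently ON.

\begin{ex}
Let $b=1$ and $p_{01}=p_{10}=1/4$. Let the arrivals be i.i.d., equal to $2$ with probability $1/5$ and to $0$ otherwise. Then
\[
a_1=\log2,\quad a_2=\log\tfrac83,\quad q_1=\log\tfrac4{\sqrt3},\quad B_0=\log\tfrac54,
\]
and $B_0^{=}=\infty$. Since $\E4^{A(1)}=4$, the choice $\theta=\log4$ gives $B_1,B_1^{=}\ge\log4$. Therefore
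\[
I^*(1)=\min\bigl\{\log\tfrac83,\log\tfrac5{\sqrt3}\bigr\}=\log\tfrac83 .
\]
Both (\ref{opf}) and the bound in \cite[Theorem~1]{Q16} are at most $B_0+a_1=\log\frac52$. So plain OPF is strictly suboptimal, and that bound does not hold for all policies.
\end{ex}

\subsection{Renewal Links with a Minimum ON Time}
Let $b\ge1$. Take an aperiodic renewal link whose ON periods last at least two slots and whose longest possible OFF period lasts $b$ slots. Then $a_b<\infty=a_{b+1}$. A link that has just turned ON has $Z_1=0$, so $q_c=g_c=\infty$ for $c\ge1$.

Let the arrivals be i.i.d., equal to $2$ with probability $p<1/2$ and to $0$ otherwise. The choice $e^\theta=(1-p)/p$ gives
\[
I^*(b)\ge\min\{B_b,B_b^{=}\}\ge b\log\frac{1-p}p .
\]
By (\ref{opf}) with $x=0$, plain OPF achieves at most $\frac12\log\frac1{4p(1-p)}+a_b$. As $p\to0$, the ratio of the two exponents is at least $2b-o(1)$.

\section{Summary and Future Work}\label{s:sum}
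For ON/OFF links with memory, we have found the optimal delay exponent and a policy that attains it. The policy departs from oldest-first order only for a bounded number of users whose channel history warns of an outage.

The multi-rate result is less complete. Condition (\ref{load}) is stronger than stability when $K>1$, and higher loads are not covered. Theorem~\ref{t:2} needs Markov arrivals. At a jump of $J$ with no spare servers it gives only two bounds, and $\alpha=1$ may be such a point. These cases remain open, as does the case of links that are correlated across frequency.

\appendices
\section{Proofs of the Lemmas}\label{a:lem}
\begin{IEEEproof}[Proof of Lemma~\ref{l:up}]
(a) If $i$ is blocked in $c\le b+1$ slots, then all its links outside some set of at most $\epsilon'm$ links are zero throughout those slots. There are at most $e^{mH(\epsilon')}$ such sets. The links are conditionally independent, $Z_c\le e^{-\xi_c}$, and $\xi_c\le1/\delta$. So each set contributes at most $e^{-m\phi_{i,c}(t)+m\epsilon'/\delta}$. The choice of $\epsilon$ gives the first bound, and taking expectations gives the second. The same argument applies to the $n$ links of a server.

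(b) Use $\min(x,y)\le x^{1-\sigma}y^\sigma$ and the independence of the links, and optimize over $\sigma$.

(c) By Hoeffding's inequality, a user is suspect with probability at most $e^{-\gamma m}$ for some $\gamma>0$. Users are independent, so more than $M$ are suspect with probability at most $(ne^{-\gamma m})^M$. The second condition of regularity fails with probability at most $2^nm^M(1-p_K)^{M\epsilon m/\bar d}$. Take $M$ large.

(d) Let $\beta_N=\Pr(S_N>(\lambda+\eta/2)N)$, which tends to zero by the ergodic theorem. If the arrival bound fails, then at least $\eta n/(2L)$ users exceed the level $(\lambda+\eta/2)N$. This has probability at most $2^n\beta_N^{\eta n/(2L)}$, which is small enough for large $N$.

Next let $p=\Pr(X(0)>0)\ge p_K$. Take $k$ slots at mutual distances at least $k'$, and let $Y$ be the fraction of them in which a link has positive rate. Then $\E Y=p$. By (\ref{mix}), for any $\zeta>0$ we can fix $k,k'$ so that $\operatorname{Var}Y\le\zeta$ for every such choice of slots. If a user is blocked in all $k$ slots, the average of $Y$ over its links is below $p/4$. Hence at least half of its links have $Y\le p/2$. By Chebyshev's inequality this has probability at most $2^m(4\zeta/p^2)^{m/2}$. If $\eta N\ge kk'$, every set of at least $\eta N$ slots contains $k$ such slots. Take $\zeta$ small, and sum over at most $n2^N$ choices of a user and slots.
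\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{l:hall}]
Suppose that the demands cannot be met. By Hall's theorem, some set $S$ of users with positive demands has a neighborhood $\Gamma$, through the permitted links, with $|\Gamma|<\sum_{i\in S}d_i$. Every unblocked user has at least $\epsilon m$ permitted links, so $|S|>\epsilon m/\bar d$. Links of rate $K$ are always permitted, so regularity gives $|\Gamma|>m-M$. This is impossible in case (a).

In case (b), it follows that fewer than $M$ users outside $S$ have positive demand. So fewer than $\epsilon n$ users lie outside $S$. Since $|\Gamma|<n$, some server has no link to $S$. That server is blocked, a contradiction.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{l:low}]
The conditions with $q_c=\infty$ are void. By the law of large numbers, each user meets the other conditions with probability $1-o(1)$. Users are independent, which gives (a). Each user meets them and also has $X_{i1}(u)=0$ with probability $e^{-a_1}-o(1)$, which gives (b).

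For (c), note that $q_c<\infty$, $\Pr(Z_{c+1}>0)>0$, and $\Pi_{1,c}\ge\Pi_{1,c+1}$. Apply (a) to the users $i\ge2$. The expectation is then at least
\[
e^{-n(q_c+\delta)-o(n)}\,\E\min\{1,Y_1\cdots Y_n\},
\]
where the $Y_j$ are independent copies of the bounded variable $Y=e^{q_c}Z_{c+1}$.

We use Chernoff's tilting argument \cite{Ch}. Let $\sigma\in[0,1]$ minimize the continuous convex function $f(\sigma)=\log\E[Y^\sigma;Y>0]$, so that $g_c=q_c-f(\sigma)$. Tilt each $Y_j$ by the density $Y^\sigma1_{\{Y>0\}}e^{-f(\sigma)}$, and put $\Sigma=\sum_j\log Y_j$. Then
\[
\E\min\{1,Y_1\cdots Y_n\}=e^{nf(\sigma)}\E_\sigma\min\{e^{-\sigma\Sigma},e^{(1-\sigma)\Sigma}\}.
\]
The tilted mean of $\log Y$ is $f'(\sigma)$. It is zero if $0<\sigma<1$, nonnegative if $\sigma=0$, and nonpositive if $\sigma=1$. In each case the law of large numbers shows that the last expectation is $e^{-o(n)}$.
\end{IEEEproof}

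\begin{IEEEproof}[Proof of Lemma~\ref{l:ss}]
Suppose that $k$ of the first $T$ blocks are bad. At most $LnNk$ packets expire in these $T$ blocks. Hence at most $LnNk$ of the other blocks start with an expired packet. So $W>b$ occurs in at most $(1+LnN)k$ blocks. Take expectations and let $T\to\infty$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{t:1}}\label{a:1}
\subsection{Converse}
Suppose that after slot $u$, user $i$ holds a packet of slack at most $c$. If $i$ has no link in $(u,u+c]$, then $W(u+c+1)>b$. Hence, on this event,
\begin{equation}\label{kill}
\Pr(W(u+c+1)>b\mid\text{history up to }u)\ge\Pi_{i,c}(u).
\end{equation}
This holds even when $i$ depends on the history.

We treat each finite term of (\ref{main}), for any policy and any large $u$. Put $c=b-x$. By the \emph{window} we mean the $t$ slots ending at $u-x$. At most $n(t+x)$ packets can be served from the start of the window to the end of slot $u$.

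\begin{enumerate}
\item User 1 receives a packet and has no link in that slot or the next $b$. This has probability $\Pr(A(1)>0)e^{-na_{b+1}}$.
\item Let $Lt>t+x$. With probability $e^{-n\Lambda_t^*(t+x)+o(n)}$, more than $n(t+x)$ packets arrive in the window. One of them remains after slot $u$, with slack at most $c$. By (\ref{kill}) and Lemma~\ref{l:low}(a), the exponent is at most $\Lambda_t^*(t+x)+q_c+\delta$.
\item Let $Lt=t+x$. With probability $e^{-n\Lambda_t^*(t+x)}$, exactly $Ltn$ packets arrive in the window. If server 1 has no link in slot $u$, one of them remains. By Lemma~\ref{l:low}(b), the exponent is at most $\Lambda_t^*(t+x)+a_1+q_c+\delta$.
\item Let $Lt=t+x$ and $x\ge1$. In addition to the full window, let user 1 receive a packet in slot $u-x+1$. This costs a constant factor, because $\Pr(S_{t+1}=L(t+1))>0$. After slot $u$, either a packet of the window remains, or this packet remains with slack $c+1$. By Lemma~\ref{l:low}(c), the exponent is at most $\Lambda_t^*(t+x)+g_c+\delta$.
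\end{enumerate}
In each case we used the independence of arrivals and links. Optimizing over $t$ and $x$ and letting $\delta\to0$ proves the converse.

To obtain (\ref{opf}), consider the last packet of the window in case 2. In every slot from its arrival to $u$, at least $n$ waiting packets precede it, so plain OPF does not serve it. Its user is determined by the arrivals alone. That user therefore has no link in $(u,u+c]$ with probability $e^{-na_c}$.

\subsection{Achievability}
Fix $\delta$. Let $R<\infty$ be the right side of (\ref{main}) with $\tilde a,\kappa,\tilde g$ in place of $a,q,g$. We show that $P_n\le e^{-n(R-2\delta)+o(n)}$. By (\ref{conv}) and a diagonal choice of $\delta$, this proves the theorem.

Put $\eta=(1-\lambda)/4$. Take $M$ and $N\ge2\bar d/\eta$ from Lemma~\ref{l:up}(c),(d), and let $C=M+M\bar d$. We use two facts.

\emph{Fact 1.} In a regular slot, the policy serves the whole list or at least $n-M$ packets, by Lemma~\ref{l:hall}(a). Only suspect users have promoted packets. So there are at most $M\bar d$ promoted packets, and all of them are served.

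\emph{Fact 2.} Consider $N$ consecutive slots that satisfy the arrival bound of Lemma~\ref{l:up}(d). The number of them in which at least $n-M$ live packets are served is at most
\[
\frac{\bar dn+(\lambda+\eta)nN}{n-M}\le(1-2\eta)N .
\]

We now bound the probability that a packet expires at the end of a given slot $\tau$. Outside an event of probability $O(e^{-nR})$, all slots of $[\tau-b-N,\tau]$ are regular and all windows of $N$ slots in this interval satisfy the arrival bound. Assume this. The users, slots and run lengths below have only polynomially many possible values, so we may fix them and use a union bound.

Tag an expiring packet, and let $i$ be its user. The event that $i$ is blocked throughout $[\tau-b,\tau]$ has exponent at least $\tilde a_{b+1}-\delta$. Otherwise, let $u$ be the last slot of this interval in which $i$ is unblocked, and put $c=\tau-u$. By Fact 1, the tagged packet is not promoted in slot $u$. Hence
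\begin{equation}\label{ev}
\phi_{i,c}(u)\ge\kappa_{\min\{c,\bar c(u)\}},\ \text{ and $i$ is blocked in }(u,u+c].
\end{equation}

\underline{Case 1}: $c>\bar c(u)$. Then $x:=(L-1)r(u)\ge1$. If $x>b$, the run of $r(u)$ saturated slots alone has exponent at least $B_b\ge R$. If $x\le b$, the run has exponent at least $B_x^{=}$, and $\bar c(u)=b-x$. Since $c\ge b-x+1$, Lemma~\ref{l:up}(a),(b) bounds the probability of the link event (\ref{ev}) by
\[
e^{n\delta}\,\E\min\{e^{-n\kappa_{b-x}},e^{-n\phi_{i,b-x+1}(u)}\}\le e^{-n(\tilde g_{b-x}-\delta)} .
\]
The total exponent is at least $B_x^{=}+\tilde g_{b-x}-\delta$.

\underline{Case 2}: $c\le\bar c(u)$. The threshold in (\ref{ev}) is now $\kappa_c$. By Lemma~\ref{l:up}(a), the conditional probability of this link event, given $\F_u$, is at most
\begin{equation}\label{quench}
e^{-n(\kappa_c-\delta)} .
\end{equation}
Put $x=b-c$, so that the tagged packet arrived in slot $u-x$. Call a packet \emph{old} if it arrived by slot $u-x$, and \emph{young} otherwise. Call a slot \emph{clearing} if every old packet on its list is served. Slot $u$ is not clearing. Let $s$ be the last clearing slot before $u$, where slot $0$ counts as clearing. Facts 1 and 2 give $u-s<N$.

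Each slot of $(s,u]$ serves at least $n-M$ packets that precede an unserved old packet. Each of these is old or promoted, so at least $n-C$ of them are old. The live old packets left after slot $s$ belong to blocked users, and number at most $M\bar d$. Put $t=u-x-s$. It follows that
\begin{equation}\label{burst}
\text{at least $n(t+x)-NC$ packets arrive in }(s,s+t].
\end{equation}
For large $n$ this forces $t\ge1$ and $Lt\ge t+x$. If $Lt>t+x$, then (\ref{quench}) and (\ref{burst}) give an exponent of at least $B_x+\kappa_c-\delta$.

It remains to treat $Lt=t+x$, when (\ref{burst}) has exponent at least $B_x^{=}$. We claim that one of the following $\F_u$-measurable events occurs:
\begin{itemize}
\item[(i)] some user or server is blocked in a slot of $[s,u]$;
\item[(ii)] $x\ge1$, and $\phi_{i',c+1}(v)<\kappa_c$ for some user $i'$ and some $v\in(u-x,u]$.
\end{itemize}

Suppose that neither occurs. Then no live packet survives slot $s$, and every live packet is listed in each slot of $(s,u]$.

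First, no young packet is promoted in these slots. Young packets are present only if $x\ge1$, in which case $t\le x\le b$. By (\ref{burst}), the slots of $(s,s+t]$ are saturated. For $v\in(u-x,u]$ they lie in $[v-2b,v]$, so $\bar c(v)\le b-x=c$. A young packet of user $i'$ has slack $c'\ge c+1$ in slot $v$. Since (ii) fails, $\phi_{i',c'}(v)\ge\kappa_c\ge\kappa_{\bar c(v)}$, and the packet is not promoted. Thus the old packets head the list.

Next, the standard order has $Ltn$ positions for the arrivals of $(s,s+t]$, and these positions run through the users cyclically. By (\ref{burst}), at most $NC$ of them are vacant. At most $NM\bar d$ packets are promoted during $(s,u]$. All other removals, by service or expiry, take an initial segment. So in each slot, the unpromoted old packets occupy consecutive positions, apart from $O(1)$ gaps.

Consider the first $n$ old packets on the list, or all of them if there are fewer. If they number at most $n-M$, Lemma~\ref{l:hall}(a) matches them. Otherwise, by the previous paragraph, all but $O(1)$ users own at least one of them, and Lemma~\ref{l:hall}(b) matches them. The slot is not clearing, so it serves $n$ old packets. Hence $(t+x)n=Ltn$ old packets are served in $(s,u]$. These must include the tagged packet, a contradiction. The claim follows.

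In case (i), Lemma~\ref{l:up}(a) and (\ref{quench}) give a total exponent of at least $B_x^{=}+\tilde a_1+\kappa_c-2\delta$. In case (ii), Lemma~\ref{l:up}(b) gives
\[
e^{-n\kappa_c}\Pr(\phi_{i',c+1}(v)<\kappa_c)\le e^{-n\tilde g_c},
\]
so the total exponent is at least $B_x^{=}+\tilde g_c-\delta$.

Altogether, a packet expires in slot $\tau$ with probability at most $e^{-n(R-2\delta)+o(n)}$.

Finally, consider a block of $N$ regular slots in which Lemma~\ref{l:up}(d) holds. By Facts 1 and 2, at least $2\eta N$ of its slots have a list shorter than $n-M$. If the block starts with expired packets, the user of the oldest one is unblocked in one of these slots. By Lemma~\ref{l:hall}(a), step 4 serves that packet then or earlier. Lemma~\ref{l:ss} completes the proof.

\section{Proofs of the Multi-Rate Results}\label{a:2}
\subsection{Converse in Theorem~\ref{t:2}}
Follow only the live packets that arrive in or after a fixed slot $s$. Let $\mu_j$ be the empirical law of the user states after service in slot $s+j$. Whatever the links and the policy, each slot performs a service move with mean server use at most $m/n$.

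For an empirical law $\mu$, let $v_k^n(\mu)$ be the least value of $\E\max_{j\le k}e^{-nh(\mu_j)}$ over all causal choices of such moves, starting from $\mu_0=\mu$. We claim that $\mu^n\to\mu$ implies
\begin{equation}\label{ind}
\limsup_n-\tfrac1n\log v_k^n(\mu^n)\le V_k(\mu).
\end{equation}
The support of $\mu^n$ eventually contains that of $\mu$. So $h(\mu^n)\le h(\mu)$, and the left side is at most $h(\mu)$ for every $k$. This proves the case $k=0$.

For the step from $k$ to $k+1$, fix a kernel $\rho$ of finite cost. By the method of types \cite{DZ}, there are empirical arrival kernels $\rho^n$ with $\mu^n\rho^n\to\mu\rho$ that occur with probability $e^{-nD(\rho\|Q|\mu)+o(n)}$. Let $\hat\mu^n$ minimize $v_k^n$ among the empirical laws reachable from $\mu^n\rho^n$. Then
\[
v_{k+1}^n(\mu^n)\ge e^{-nD(\rho\|Q|\mu)+o(n)}\,v_k^n(\hat\mu^n).
\]
By compactness, every subsequence of $\hat\mu^n$ has a limit point, and this point lies in $\mathcal R(\mu\rho)$. The induction hypothesis therefore bounds the left side of (\ref{ind}), for $k+1$, by $D(\rho\|Q|\mu)+U_k(\mu\rho)$. This proves (\ref{ind}).

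The same step applies to the arrivals of slot $s$, which are i.i.d.\ with law $\pi$. By the Markov property, earlier arrivals give no further information about later ones. Hence, uniformly over policies and link trajectories,
\[
\E\Bigl[\max_{j\le k}e^{-nh(\mu_j)}\Bigm|\text{all link states}\Bigr]\ge e^{-nJ_k(\alpha)-o(n)} .
\]
Let $G$ be the event of Lemma~\ref{l:low} for the slots $s,\dots,s+k$. By (\ref{kill}),
\begin{align*}
\sum_{j\le k}\sum_{c\le b}&\Pr(W(s+j+c+1)>b)\\
&\ge\E\Bigl[1_G\max_{j\le k}e^{-m(q_{c(\mu_j)}+\delta)}\Bigr]\\
&\ge e^{-n(J_k(\alpha)+\alpha\delta)-o(n)},
\end{align*}
where a term is zero if $c(\mu_j)$ is undefined. Average over $s$, and let $\delta\to0$ and $k\to\infty$. This gives $I^*(b)\le J(\alpha)$. The bound $\alpha a_{b+1}$ follows as in case 1 of the converse in Appendix~\ref{a:1}.

\subsection{Reduction to Perfect Links}
A \emph{shadow} is a simulated system with the same arrivals and with $m'=m-C'$ servers, where $C'$ is a constant. All its links have rate $K$, it discards expired packets, and its decisions depend only on the arrivals.

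Fix $R<\infty$. Suppose that for every $C'$ there is a shadow that satisfies
\begin{multline}\label{sh}
\Pr(\text{slot $u$ leaves a packet of slack $c$ unserved})\\
\le e^{-n(R-\alpha q_c)+o(n)}
\end{multline}
for all $u$ and all $c\le b$ with $q_c<\infty$. We show that
\begin{equation}\label{red}
I^*(b)\ge\min\{\alpha a_{b+1},R\}.
\end{equation}

Fix $\delta$, take $M$ from Lemma~\ref{l:up}(c), and put $C'=M+(b+1)M\bar d+1$. Call a user \emph{flagged} in slot $v$ if it is suspect in some slot of $[v-b,v]$. The real system makes the following demands:
\begin{itemize}
\item An unblocked flagged user demands one server for each of its live packets.
\item An unflagged user demands as many servers as the shadow gives it, and sends the same packets if it still has them.
\item The oldest expired packet demands one more server if its user is unblocked.
\end{itemize}
If the slots of $[v-b,v]$ are regular, the demands total at most $m-M$, and Lemma~\ref{l:hall}(a) meets them. When the demands cannot be met, the policy serves nothing.

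Suppose that a packet of user $i$ expires in slot $\tau$, and that the slots of $[\tau-2b,\tau]$ are regular. Either $i$ is blocked throughout $[\tau-b,\tau]$, or there is a last slot $u=\tau-c$ of this interval in which it is unblocked. In the latter case $i$ is unflagged in slot $u$, since the packet was not served. So $i$ was not suspect from the packet's arrival to slot $u$. Had the shadow served the packet in one of these slots, the real system would have done so too. Thus the shadow leaves it unserved in slot $u$, and $\phi_{i,c}(u)\ge\kappa_c$.

The shadow is independent of the links. By Lemma~\ref{l:up}(a), an expiry in slot $\tau$ therefore has exponent at least
\[
\min\Bigl\{R,\ \alpha(\tilde a_{b+1}-\delta),\ \min_{c\le b}\bigl([R-\alpha q_c]^++\alpha(\kappa_c-\delta)\bigr)\Bigr\}.
\]
By Lemma~\ref{l:up}(c),(d), a long enough block that starts with an expired packet serves one, except with probability $O(e^{-nR})$. Lemma~\ref{l:ss} and (\ref{conv}) now give (\ref{red}).

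\subsection{Achievability in Theorem~\ref{t:2}}
Let $m-\alpha n\to\infty$, and fix a finite $R<J(\alpha)$. We construct a shadow that satisfies (\ref{sh}).

Each server that the shadow uses takes $K$ packets from a queue, or all that remain. No server idles unless the shadow is emptied. Consider the sum over users of $\lceil\text{queue length}/K\rceil$. It is at most $\bar dn$, it grows by at most $\sum_i\lceil A_i(t)/K\rceil$ in slot $t$, and service lowers it by $m'\ge\alpha n$ unless the shadow is emptied. By (\ref{load}) and Lemma~\ref{l:up}(d), there is an $N=N(R)$ such that the shadow empties within any given $N$ slots, except with probability $e^{-nR}$.

Each time it empties, the shadow starts a new \emph{plan}. The plan maintains a law on $\Omega$, a running cost $\gamma$, and a set of \emph{tracked} users with planned states. The number $n_\omega$ of tracked users in state $\omega$ is always at most $n$ times the mass of $\omega$ under the current law.

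In the first slot all users are tracked. The law is $\nu=\nu_{\rho_0}$, where $\rho_0$ is the empirical law of the arrivals, and $\gamma=D(\rho_0\|\pi)$. Since $J_N(\alpha)>R$, the inequality
\begin{equation}\label{inv}
\gamma+U_k(\nu)>R
\end{equation}
holds for $k=N$. For $k=N,N-1,\dots,1$, the plan proceeds as follows.
\begin{enumerate}
\item Choose $\mu\in\mathcal R(\nu)$ with $\gamma+V_k(\mu)>R$, and a service kernel $\psi$ that produces it.
\item For all $\omega,\omega'$, move $\lfloor n_\omega\psi(\omega'|\omega)\rfloor$ tracked users from $\omega$ to $\omega'$. The users left over, at most $|\Omega|^2$ in all, cease to be tracked. Serve all packets of all untracked users.
\item In the next slot, let $\rho$ be the empirical arrival kernel of the tracked users, with $\rho=Q$ on states that contain none. Set $\nu=\mu\rho$ and add $D(\rho\|Q|\mu)$ to $\gamma$.
\end{enumerate}
These steps preserve the bound on $n_\omega$. By the definition of $V_k$, they give (\ref{inv}) for $k-1$. They use at most $\alpha n+\bar dN|\Omega|^2\le m'$ servers per slot. The shadow serves the planned packets and spends any remaining capacity on other packets. It therefore holds only packets that the plan holds. If the plan runs out, the shadow serves in any order until it empties.

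Fix the starting slot of a plan, and regard the plan as a function of the arrivals from that slot on. The law $\rho_0$ occurs with probability at most $e^{-nD(\rho_0\|\pi)}$. Given the past, a kernel $\rho$ occurs in step 3 with probability at most
\[
\exp\Bigl(-\sum_\omega n_\omega D\bigl(\rho(\cdot|\omega)\|Q(\cdot|\ell)\bigr)\Bigr)\le e^{-nD(\rho\|Q|\mu)+O(1)} .
\]
The inequality holds because $0\le n\mu(\omega)-n_\omega=O(1)$ and the divergences that can occur are bounded. There are polynomially many sequences of kernels. So at any step, $\Pr(\gamma>z)\le e^{-nz+o(n)}$ for every $z$.

If the plan leaves a packet of slack $c$ unserved, its user is tracked and has a planned state in the support of $\mu$. Then $V_k(\mu)\le h(\mu)\le\alpha q_c$, and so $\gamma>R-\alpha q_c$. A union bound over the last $N$ starting slots gives (\ref{sh}). With (\ref{red}) and the converse, this proves (\ref{main2}).

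The construction used only $J_N(\alpha)>R$ for some $N$ large enough for the emptying estimate. If the right side $I$ of (\ref{main2}) is finite, take $N=N(I+1)$. Then $I\ge\min\{\alpha a_{b+1},J_N(\alpha),I+1\}$. Since $J_N\ge J$, we get $I=\min\{\alpha a_{b+1},J_N(\alpha)\}$.

If only $m/n\to\alpha$ is known, use the plan for any $\alpha'\in(\lambda,\alpha)$. It fits within $m'$ servers and satisfies (\ref{sh}) for every $R<J(\alpha')$. This gives the lower bound with $J(\alpha-)$. A monotone function has at most countably many jumps, which completes the proof.

\subsection{Proof of Proposition~\ref{p:exp}}
Let the shadow cut each arrival into $\lceil A_i(t)/K\rceil$ batches and serve the batches in order of arrival. As above, it empties within $N$ slots except with probability $e^{-nR}$.

Suppose that slot $u$ leaves a packet of slack $b-x$ unserved. Let $s$ be the last slot before $u$ after which the shadow held no batch that arrived by $u-x$. Every slot of $(s,u]$ serves $m'\ge\alpha n$ such batches. So more than $\alpha n(t+x)$ batches arrive in the $t=u-x-s$ slots after $s$, where $1\le t\le N$. This event is impossible if $\alpha(t+x)$ is at least the largest value of $S_t$. Otherwise $\Lambda_t^*$ is continuous at $\alpha(t+x)$. In both cases the event has exponent at least $B_x(\alpha)$.

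Hence (\ref{sh}) holds for every finite $R\le\min_x[B_x(\alpha)+\alpha q_{b-x}]$, and (\ref{red}) gives the lower bound.

Now let the arrivals be multiples of $K$. If more than $m(t+x)$ batches arrive in $t$ slots, they cannot all be served within $t+x$ slots. Cases 1 and 2 of the converse in Appendix~\ref{a:1} then give the matching upper bound.

\begin{thebibliography}{11}
\bibitem{B09} S.~Bodas, S.~Shakkottai, L.~Ying, and R.~Srikant, ``Scheduling in multi-channel wireless networks: Rate function optimality in the small-buffer regime,'' in \emph{Proc. ACM SIGMETRICS}, 2009.
\bibitem{B11} S.~Bodas, S.~Shakkottai, L.~Ying, and R.~Srikant, ``Scheduling for small delay in multi-rate multi-channel wireless networks,'' in \emph{Proc. IEEE INFOCOM}, 2011.
\bibitem{BJ} S.~Bodas and T.~Javidi, ``Scheduling for multi-channel wireless networks: Small delay with polynomial complexity,'' in \emph{Proc. WiOpt}, 2011.
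\bibitem{J15} B.~Ji, G.~R. Gupta, M.~Sharma, X.~Lin, and N.~B. Shroff, ``Achieving optimal throughput and near-optimal asymptotic delay performance in multi-channel wireless networks with low complexity: A practical greedy scheduling policy,'' \emph{IEEE/ACM Trans. Netw.}, 2015, arXiv:1212.1638.
\bibitem{SL} M.~Sharma and X.~Lin, ``OFDM downlink scheduling for delay-optimality: Many-channel many-source asymptotics with general arrival processes,'' in \emph{Proc. Information Theory and Applications Workshop}, 2011.
\bibitem{CW} C.~Courcoubetis and R.~Weber, ``Buffer overflow asymptotics for a buffer handling many traffic sources,'' \emph{J. Appl. Probab.}, vol.~33, pp. 886--903, 1996.
\bibitem{J14} B.~Ji, G.~R. Gupta, X.~Lin, and N.~B. Shroff, ``Low-complexity scheduling policies for achieving throughput and asymptotic delay optimality in multi-channel wireless networks,'' \emph{IEEE/ACM Trans. Netw.}, 2014, arXiv:1301.3598.
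\bibitem{Q16} Z.~Qian, B.~Ji, K.~Srinivasan, and N.~B. Shroff, ``Achieving delay rate-function optimality in OFDM downlink with time-correlated channels,'' in \emph{Proc. IEEE INFOCOM}, 2016, arXiv:1601.06241.
\bibitem{DLR} P.~Dupuis, V.~Laschos, and K.~Ramanan, ``Exit time risk-sensitive control for systems of cooperative agents,'' arXiv:1807.06484, 2018.
\bibitem{DZ} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd~ed. Springer, 1998.
\bibitem{Ch} H.~Chernoff, ``A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations,'' \emph{Ann. Math. Statist.}, vol.~23, pp. 493--507, 1952.
\end{thebibliography}
\end{document}
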